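\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newtheorem{que}{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ld}{\underline{\mathbf{d}}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}

\title{A short proof that products of sets of density one have density one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bettin, Koukoulopoulos and Sanna proved that the product of two subsets of
$\N$ of natural density $1$ again has density $1$. We deduce this in a few
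lines from the divisor-sum identity for Jordan's totient, using no sieve
bounds, no smooth numbers and no estimates for primes. We also simplify their
construction showing that no smaller density suffices.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{product set} of $\CA,\CB\subseteq\N$ is
$\CA\cdot\CB:=\{ab:a\in\CA,\ b\in\CB\}$, and $\CA^k$ stands for the product of
$k$ copies of $\CA$.

Products of finite sets can be surprisingly small. Erd\H os \cite{Erdos} found
that the $n\times n$ multiplication table has only $o(n^2)$ distinct entries,
and the true order of their number was obtained by Ford \cite{Ford}. For
infinite sets, size may be measured by the \emph{natural density} and the
\emph{lower density},
\[
\dd(\CA):=\lim_{x\to\infty}\frac{\#(\CA\cap[1,x])}{x},
\qquad
\ld(\CA):=\liminf_{x\to\infty}\frac{\#(\CA\cap[1,x])}{x},
\]
the first of which need not exist. Two problems in this setting were raised by
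Hegyv\'ari, Hennecart and Pach \cite{HHP}.

\begin{que}\label{q1}
Does $\dd(\CA)=1$ force $\dd(\CA^2)=1$?
\end{que}

\begin{que}\label{q2}
Can $\dd(\CA^2)$ be arbitrarily small when $\dd(\CA)$ has a prescribed value
$\alpha<1$?
\end{que}

Bettin, Koukoulopoulos and Sanna \cite{BKS} settled both. The purpose of this
note is to give a simpler proof of their main theorem, which answers
Question~\ref{q1}.

\begin{thm}[\cite{BKS}]\label{thm:main}
For any two sets $\CA,\CB\subseteq\N$ of natural density $1$, we have
$\dd(\CA\cdot\CB)=1$.
\end{thm}

\begin{cor*}
All the powers $\CA^2,\CA^3,\dots$ of a set $\CA$ of density $1$ have
density $1$.
\end{cor*}

The proof in \cite{BKS} selects one factorization of each integer, into its
smooth part and its rough part. Controlling the two factors takes an upper
bound sieve, Rankin's trick, Mertens' estimates, and two parameters tuned to
the complements of $\CA$ and $\CB$. We instead spread a unit mass over
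\emph{all} factorizations $n=ab$, by means of the identity
\[
\sum_{ab=n}\frac1{a^{\delta}}\prod_{p\mid b}\Big(1-\frac1{p^{\delta}}\Big)=1
\qquad(\delta>0).
\]
This is the classical formula $\sum_{b\mid n}J_\delta(b)=n^\delta$ for Jordan's
totient, divided by $n^\delta$. Keeping only the terms with $a\in\CA$ and
$b\in\CB$ and averaging over $n$, we will find that
\begin{equation}\label{eq:main}
\ld(\CA\cdot\CB)\ge\frac1{\zeta(1+\delta)}\sum_{a\in\CA}\frac1{a^{1+\delta}}
\qquad\text{whenever }\dd(\CB)=1 .
\end{equation}
Theorem~\ref{thm:main} follows on letting $\delta\to0^+$.

\begin{rmk}
The closest precedent for this argument is the work of Davenport and Erd\H os
\cite{DE} on sets of multiples. They proved that
$\ld(\CA\cdot\N)=\sup_{\CF}\dd(\CF\cdot\N)$, where $\CF$ runs over the finite
subsets of $\CA$. This also implies Theorem~\ref{thm:main}, since
$\CF\cdot\N$ and $\CF\cdot\CB$ differ by a set of density $0$, but that
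deduction leaves all the work to the cited theorem. The idea of comparing
densities with Dirichlet series is theirs, and the case $\CB=\N$ of
\eqref{eq:main} is implicit in their proof. There it comes from
inclusion--exclusion together with a differential inequality, which shows that
$\zeta(s)^{-1}\sum_{n\in\CF\cdot\N}n^{-s}$ is monotone in $s$. Jordan's
identity replaces both steps and treats $\CA\cdot\CB$ directly.

Passing to a random divisor is also the method of the recent work \cite{ABL} on
primitive sets. Our weights couple the zeta distributions with parameters $s$
and $s+\delta$, and if we condition on $b>1$ and let $\delta\to0^+$, they
become the transition probabilities $\Lambda(b)/\log n$ used there. No result
of \cite{ABL}, \cite{BKS} or \cite{DE} is used in our proofs.
\end{rmk}

The second theorem of \cite{BKS} answers Question~\ref{q2}, and shows that
Theorem~\ref{thm:main} has no analogue for smaller densities.

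\begin{thm}[\cite{BKS}]\label{thm:main2}
The infimum of $\dd(\CA^2)$, over the sets $\CA\subseteq\N$ of density $\alpha$
for which $\dd(\CA^2)$ exists, equals $0$ if $0\le\alpha<1$ and equals $1$ if
$\alpha=1$.
\end{thm}

We include a short proof of this as well. As in \cite{BKS}, we use integers
with many small prime factors. To reach the exact density $\alpha$, we replace
their sieving by an infinite set of primes with a device from
\cite[\S4]{HHP}: a set of density $0$ whose square is $\N$.

\section{Preliminaries}

\subsection*{Notation}
The letter $p$ is reserved for primes, $\mu$ is the M\"obius function, and
$\zeta(s)=\sum_{n\ge1}n^{-s}$ for real $s>1$. We write $v_p(n)$ for the
exponent of $p$ in $n$.

\medskip

Each theorem needs one lemma. Both lemmas are classical, the second being an
instance of Tur\'an's variance argument \cite{Turan}.

\begin{lem}\label{lem:weight}
Let $\delta>0$, and put
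\[
w(b):=\sum_{d\mid b}\frac{\mu(d)}{d^{\delta}}
=\prod_{p\mid b}\Big(1-\frac1{p^{\delta}}\Big)\in[0,1].
\]
Then
\[
\sum_{ab=n}\frac{w(b)}{a^{\delta}}=1\quad\text{for all }n\in\N,
\qquad\text{and}\qquad
\lim_{x\to\infty}\frac1x\sum_{b\le x}w(b)=\frac1{\zeta(1+\delta)}.
\]
\end{lem}

\begin{proof}
Expanding $w(b)$ and grouping the terms according to $m=ad$, we get
\[
\sum_{ab=n}\frac{w(b)}{a^{\delta}}
=\sum_{m\mid n}\frac1{m^{\delta}}\sum_{d\mid m}\mu(d)=1 .
\]
Moreover,
\begin{equation}\label{eq:mean}
\frac1x\sum_{b\le x}w(b)
=\sum_{d\ge1}\frac{\mu(d)}{d^{\delta}}\cdot\frac{\lfloor x/d\rfloor}{x}
\ \longrightarrow\
\sum_{d\ge1}\frac{\mu(d)}{d^{1+\delta}}=\frac1{\zeta(1+\delta)},
\end{equation}
where the limit may be taken termwise because the $d$-th term is at most
$d^{-1-\delta}$ in absolute value.
\end{proof}

\begin{lem}\label{lem:variance}
Let $y\ge2$ and $L:=\sum_{p\le y}1/(p-1)$. For every $k\in\N$, the set
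\[
\CM_k:=\Big\{n\in\N:\sum_{p\le y}v_p(n)\ge k\Big\}
\]
has a natural density. If $k=\lceil 2L/3\rceil$, then $\dd(\CM_k)\ge1-18/L$ and
$\dd(\CM_{2k})\le18/L$.
\end{lem}

\begin{proof}
Let $X=\sum_{p\le y}X_p$, where the $X_p$ are independent integer-valued random
variables with $\PP(X_p\ge j)=p^{-j}$ for $j=0,1,2,\dots$ Whether $n\in\CM_k$
depends only on the numbers $\min\{v_p(n),k\}$ with $p\le y$, and hence only on
$n$ modulo $\prod_{p\le y}p^k$. For a uniformly chosen residue class, the
Chinese remainder theorem shows that these numbers have the same joint
distribution as the $\min\{X_p,k\}$. Thus $\dd(\CM_k)=\PP(X\ge k)$.

Now $X$ has mean $L$ and variance $\sum_{p\le y}p/(p-1)^2\le2L$, so Chebyshev's
inequality gives $\PP(|X-L|\ge L/3)\le18/L$. When $k=\lceil2L/3\rceil$, each of
the events $X<k$ and $X\ge2k$ implies $|X-L|\ge L/3$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

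Fix $\delta>0$ and $y\ge1$. By Lemma~\ref{lem:weight}, the factorizations
$n=ab$ of any given $n$ carry nonnegative weights $w(b)/a^{\delta}$ that add up
to $1$. Therefore
\begin{equation}\label{eq:count}
\#\{n\le x:n\in\CA\cdot\CB\}\ \ge\
\sum_{\substack{a\le y\\ a\in\CA}}\frac1{a^{\delta}}
\sum_{\substack{b\le x/a\\ b\in\CB}}w(b).
\end{equation}
Since $0\le w\le1$ and $\dd(\CB)=1$, dropping the condition $b\in\CB$ changes
the inner sum by $o(x)$. By Lemma~\ref{lem:weight}, that sum is thus
$x/(a\zeta(1+\delta))+o(x)$. Dividing by $x$, and letting first $x\to\infty$
and then $y\to\infty$, we obtain \eqref{eq:main}.

Now write $\CA=\{a_1<a_2<\cdots\}$ and let $0<\eta<1$. As $\dd(\CA)=1$, there
is $J\in\N$ such that $a_j\le j/\eta$ for all $j>J$. So \eqref{eq:main} gives
\[
\ld(\CA\cdot\CB)\ \ge\
\frac1{\zeta(1+\delta)}\sum_{j>J}\Big(\frac{\eta}{j}\Big)^{1+\delta}
\ \ge\ \eta^{1+\delta}\Big(1-\frac{J}{\zeta(1+\delta)}\Big).
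\]
As $\delta\to0^+$ we have $\zeta(1+\delta)\to\infty$, whence
$\ld(\CA\cdot\CB)\ge\eta$. This holds for every $\eta<1$, so
$\dd(\CA\cdot\CB)=1$.\qed

\begin{rmk}
The simplification costs nothing quantitatively. Fix $0<c<1$, and suppose that
$\CA$ and $\CB$ each omit $O(t(\log t)^{-c})$ integers up to $t$, for all
$t\ge2$. Then
\begin{equation}\label{eq:rate}
\#\{n\le x:n\notin\CA\cdot\CB\}\ll x(\log x)^{-c^2/(1+c)} .
\end{equation}
This bound appears in \cite{BKS} with an additional $o(1)$ in the exponent.
Bettin, Bordignon and Fazzari \cite{BBF} showed that the best possible exponent
has order $c^2$ as $c\to0^+$.

To prove \eqref{eq:rate}, let $x$ be large, and take $y=\sqrt x$ and
$\delta=(\log x)^{-c/(1+c)}$ in \eqref{eq:count}. Note that
$\zeta(1+\delta)\asymp1/\delta$, that $(\log x)^{-c}=\delta^{1+c}$, and that
$y^{-\delta}$ decays faster than any power of $\log x$. For $t\ge\sqrt x$, the
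two series in \eqref{eq:mean} give
\[
\bigg|\sum_{b\le t}w(b)-\frac{t}{\zeta(1+\delta)}\bigg|
\le\sum_{d\ge1}\frac{\min\{1,t/d\}}{d^{\delta}}
\ll\frac{t^{1-\delta}}{\delta}\ll t\,\delta^{1+c},
\]
and the terms with $b\notin\CB$ also contribute $O(t\,\delta^{1+c})$. Hence the
inner sum in \eqref{eq:count} equals $(1+O(\delta^c))\,x/(a\zeta(1+\delta))$,
uniformly for $a\le y$. By partial summation,
\[
\zeta(1+\delta)-\sum_{\substack{a\le y\\ a\in\CA}}\frac1{a^{1+\delta}}
\ll1+\int_2^\infty\frac{dt}{t^{1+\delta}(\log t)^c}+\frac{y^{-\delta}}{\delta}
\ll\delta^{c-1}.
\]
So the right side of \eqref{eq:count} is $x(1+O(\delta^c))$, which proves
\eqref{eq:rate}.
\end{rmk}

\section{Proof of Theorem~\ref{thm:main2}}

Theorem~\ref{thm:main} deals with $\alpha=1$, and the empty set deals with
$\alpha=0$. Let $0<\alpha<1$ and $0<\eps<1-\alpha$. Since $\sum_p1/p$ diverges,
Lemma~\ref{lem:variance} provides $y$ and $k$ such that
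\[
\beta:=\dd(\CM_k)>1-\eps>\alpha
\qquad\text{and}\qquad
\dd(\CM_{2k})<\eps .
\]
Let $\CF$ be the finite set of products of exactly $k$ primes $\le y$, with
repetitions allowed. Then $\CM_k=\CF\cdot\N$ and $\CM_{2k}=\CF^2\cdot\N$.

Following \cite[\S4]{HHP}, distribute the primes alternately into two classes,
so that the sum of the reciprocals diverges in each class. For $i=1,2$, let
$\CQ_i$ consist of the integers (including $1$) with no prime factor in the
$i$-th class. The upper density of $\CQ_i$ is at most $\prod(1-1/p)$, taken
over any finite subset of that class, and so $\dd(\CQ_i)=0$. Also
$\CQ_1\cdot\CQ_2=\N$. Hence $\CQ:=\CQ_1\cup\CQ_2$ satisfies $\dd(\CQ)=0$ and
$\CQ^2=\N$.

Write $\CM_k=\{m_1<m_2<\cdots\}$ and set
\[
\CA:=\{m_{\lceil j\beta/\alpha\rceil}:j\in\N\}\cup(\CF\cdot\CQ).
\]
The first set in this union has density $\alpha$. The second has density $0$,
because $\CF$ is finite. Thus $\dd(\CA)=\alpha$. Finally, squaring the
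inclusions $\CF\cdot\CQ\subseteq\CA\subseteq\CF\cdot\N$ shows that
$\CA^2=\CF^2\cdot\N=\CM_{2k}$. Therefore $\dd(\CA^2)$ exists and is less than
$\eps$.\qed

\end{document}
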